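\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,tikz-cd,hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}

\newcommand{\Ab}{\mathbf{A}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Pb}{\mathbf{P}}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Ml}{\mathcal{M}}
\newcommand{\Yl}{\mathcal{Y}}
\newcommand{\gk}{\mathfrak{g}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\rk}{\mathfrak{r}}
\newcommand{\gen}{\mathrm{gen}}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}

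\begin{document}

\title[Gromov--Witten vanishing for isotropic Grassmannians]{Deciding the vanishing of Gromov--Witten invariants of isotropic Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a deterministic polynomial time algorithm which decides whether a structure constant of the small quantum cohomology of a symplectic or orthogonal Grassmannian vanishes. It applies to isotropic subspaces of any dimension, curves of any degree, and products of any number of Schubert classes. The algorithm is a local search. It is correct because an infinitesimal deformation of a solution lifts canonically to a rational curve in a smooth variety with a dense orbit, and such a curve is unobstructed.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\noindent
\textit{Quantum Schubert calculus} on a flag variety $X=G/P$ is governed by the correspondence
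\begin{equation}\label{eqn:Correspondence}
\begin{tikzcd}[row sep=18pt,column sep=6pt]
 & Z \ar[ld] \ar[rd,"\Phi"] & \\
 \Mor_d(\Pb^1,X) & & \Conf_s\times (G/B)^s
\end{tikzcd}
\end{equation}
A point of $Z$ consists of a curve of degree $d$, distinct points $p_1,\dots,p_s$ on it, and $s$ flags whose positions relative to the curve at these points are prescribed. When the source and target of $\Phi$ have equal dimension, its degree is a Gromov--Witten invariant. This may be zero for reasons which no dimension count detects.

In this paper we decide in polynomial time when it is zero, for $G$ symplectic or orthogonal and $P$ maximal. For these groups, the nonzero invariants of maximal parabolics index the inequalities for the eigenvalues of a product of elements of the compact form \cite{TW,BK}.

The main idea is to attach an \textit{isotropic flag of subbundles} to each vector in the kernel of $d\Phi$. The numerical type of this flag tells us in which direction to move in order to reach a point where $d\Phi$ has its generic rank.

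\subsection{The vanishing problem}

\subsubsection{} By an \textit{isotropic Grassmannian} we mean $X=G/P$, where $G$ is $\mathrm{Sp}_N$ or $\mathrm{SO}_N$ and $P$ is a maximal parabolic subgroup. Its points are isotropic $k$-planes in $\Cb^N$, and its Schubert classes $\sigma_I$ are indexed by certain subsets $I\subseteq\{1,\dots,N\}$. For $s\ge3$ we write
$$\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$$
for the Poincar\'e pairing of $\sigma_{I_s}$ with the coefficient of $q^d$ in the small quantum product $\sigma_{I_1}\star\cdots\star\sigma_{I_{s-1}}$. For $s=3$ these are the three-point Gromov--Witten invariants.

\begin{thmX}\label{thmX:Main}\emph{(Corollary \ref{cor:Vanishing})}
There is a deterministic algorithm which, given an isotropic Grassmannian $X$, Schubert indices $I_1,\dots,I_s$ and a degree $d$, decides whether
$$\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d\ =\ 0$$
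in time polynomial in $N$ and $s$. If the invariant is nonzero, the algorithm outputs marked points, flags and a transverse solution, all defined over $\Qb$.
\end{thmX}

Time is measured in bit operations. Theorem \ref{thmX:Main} is a special case of the next result, in which no condition is placed on the codimensions of the Schubert classes.

\begin{thmX}\label{thmX:Dimension}\emph{(Theorem \ref{thm:Algorithm})}
The dimension of the image of $\Phi$, and a rational point of $Z$ at which $d\Phi$ has its generic rank, can be computed deterministically in time polynomial in $N+s+d$.
\end{thmX}

\begin{corX}\emph{(Corollary \ref{cor:Degrees})}
The set of powers of $q$ occurring in $\sigma_{I_1}\star\cdots\star\sigma_{I_s}$ can be computed deterministically in time polynomial in $N$ and $s$.
\end{corX}

\subsubsection{Proof sketch} In suitable coordinates $d\Phi$ is a matrix of rational functions, and we want its generic rank. It is not enough to vary one coordinate at a time: the function $xy$ vanishes on both axes. We therefore carry along a vector $\eta\in\ker d\Phi$. It is a rational curve in the tangent bundle $TX$, and it has a canonical lift
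\begin{center}
\begin{tikzcd}[row sep=18pt]
 & Y \ar[d] \\
 \Pb^1 \ar[ru,dashed] \ar[r,"\eta"'] & TX
\end{tikzcd}
\end{center}
where $Y$ is a homogeneous vector bundle over a variety of isotropic flags. Five integers, the \textit{type} of $\eta$, record the discrete invariants of the lift. We change one coordinate at a time for as long as the rank of $d\Phi$ or the type increases.

When this stops, the lift deforms in every coordinate direction. But the lift meets a dense $G$-orbit in $Y$, so its deformation space is smooth. Hence it deforms over a whole neighbourhood in $Z$, and the kernel of $d\Phi$ is as small as it will ever be (Theorem \ref{thm:Stationary}).

\subsection{Relations with earlier work}

\subsubsection{Complexity of vanishing} For ordinary Littlewood--Richardson coefficients, vanishing is decided by linear programming \cite{DM,MNS}, thanks to the saturation theorem of Knutson and Tao \cite{KT}. Adve, Robichaux and Yong \cite{ARY} extended this to equivariant cohomology and asked about other Schubert structure constants. In degree zero, Pak and Robichaux \cite{PR} gave a \textit{randomised} polynomial time test for all classical flag varieties, based on the tangent space criterion of Purbhoo \cite{Pu}. Computing the constants is $\#\mathrm{P}$-complete in type $A$; see Hodges and Yin \cite{HY}. Theorem \ref{thmX:Main} uses no randomness, and it holds in all degrees.

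\subsubsection{Horn recursions} Belkale \cite{Be2} characterised the nonzero invariants of type $A$ Grassmannians by recursively defined inequalities. Purbhoo and Sottile \cite{PS} did so for cominuscule varieties in degree zero. These lists of inequalities do not have polynomial length. The quantum cohomology rings of isotropic Grassmannians were determined by Buch, Kresch and Tamvakis \cite{BKT}.

\subsubsection{Techniques} Studying a general homomorphism through its kernel and image goes back to Schofield \cite{Sc} and Crawley-Boevey \cite{CB}, and Belkale \cite{Be1,Be2} applied it to tangent vectors of Schubert problems. Section \ref{sec:Flag} is the version of this construction in the presence of a bilinear form. Maximising a rank by changing one entry at a time, guided by a secondary invariant, is an idea of Geelen \cite{Ge}. Our coordinates are an instance of the description of rational curves by poles and principal parts \cite{BHMM}.

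\subsubsection{Other flag varieties} We do not treat non-maximal parabolics. Our proof needs a dense orbit in each variety $Y$. For a general parabolic, $P$ has infinitely many orbits on $\gk/\mathfrak p$; compare \cite{HR}.

\section{Rational curves with Schubert conditions}\label{sec:Curves}

\noindent In this section we express vanishing in terms of the generic rank of an explicit matrix. All varieties are over $\Cb$.

\subsection{The incidence variety}

\subsubsection{} Let $V=\Cb^N$ carry a nondegenerate form with $(x,y)=\epsilon(y,x)$, $\epsilon=\pm1$, such that $(e_i,e_j)$ is $\pm1$ if $i+j=N+1$ and zero otherwise. Let $G$ be the identity component of its isometry group, $\gk$ its Lie algebra, and $B\subseteq G$ the upper triangular subgroup. Put $F_0=\langle e_1,\dots,e_k\rangle$ and $X=G\cdot F_0=G/P$. There are three cases:
\begin{center}
\begin{tabular}{clcc}
 & & index $\iota$ & $\rho$\\ \hline
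(C) & $\epsilon=-1$, \ $2k\le N$ & $N-k+1$ & $1$\\
(O) & $\epsilon=1$, \ $2k\le N-3$ & $N-k-1$ & $1$\\
(S) & $\epsilon=1$, \ $2k=N\ge4$ & $2k-2$ & $2$
\end{tabular}
\end{center}
Here $c_1(X)$ is $\iota$ times the ample generator of the Picard group, and the Pl\"ucker class is $\rho$ times that generator. The maximal orthogonal Grassmannian of $\Cb^{2k-1}$ is isomorphic to case (S), compatibly with the usual indexing of Schubert classes by strict partitions, so it needs no separate treatment.

The Schubert cells are the $B$-orbits $\Omega_I$ of the coordinate subspaces $F_I\in X$, and $\sigma_I$ is the class of the closure of $\Omega_I$.

\subsubsection{} Let $\Ml=\Mor_d(\Pb^1,X)$, with degree measured by the ample generator. It is smooth and irreducible of dimension $\dim X+\iota d$; see \cite{Th,KP}. Let $\Conf_s$ be the space of $s$ distinct ordered points of $\Ab^1$. Write $\Omega_i=\Omega_{I_i}$, and set
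$$Z\ =\ \bigl\{(p,f,g_1B,\dots,g_sB)\in\Conf_s\times\Ml\times(G/B)^s\ :\ f(p_i)\in g_i\Omega_i\text{ for all }i\bigr\}.$$
Choose a signed permutation matrix $w_i\in G$ with $w_iF_{I_i}=F_0$, of maximal length with this property. Then
\begin{equation}\label{eqn:POrbit}
\{gB\ :\ F_0\in g\Omega_i\}\ =\ Pw_iB/B,
\end{equation}
and $Bw_iB/B$ is open in this orbit. Thus $Z$ is a fibre bundle over $\Conf_s\times\Ml$, and it is smooth and irreducible. The map $\Phi$ in \eqref{eqn:Correspondence} forgets $f$. The dimension of its source minus that of its target is
$$\nu\ =\ \dim X+\iota d-\sum_i\codim\Omega_i .$$

\subsubsection{} At a point $\zeta=(p,f,g_iB)$ of $Z$, the kernel of $d\Phi$ is
$$K_\zeta\ =\ \bigl\{\eta\in H^0(\Pb^1,f^*TX)\ :\ \eta(p_i)\text{ is tangent to }g_i\Omega_i\text{ for all }i\bigr\}.$$
Let $h_\gen$ be the minimum of $\dim K_\zeta$. By generic smoothness,
\begin{equation}\label{eqn:Image}
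\dim\Phi(Z)\ =\ \dim Z-h_\gen,
\end{equation}
so $\Phi$ is dominant if and only if $h_\gen=\nu$.

\subsubsection{}\label{sssec:Enumerative} We use the enumerative meaning of the small quantum product \cite[\S10]{FP}. The invariant $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ is zero unless $\nu=0$. If $\nu=0$, it is the number of $f\in\Ml$ with $f(p_i)\in g_i\overline{\Omega}_i$ for all $i$, where $p$ and the $g_i$ are general. By Kleiman's theorem \cite{Kl}, every such $f$ has $f(p_i)\in g_i\Omega_i$. This gives the following.

\begin{lem}\label{lem:Criterion}
The invariant $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ is nonzero if and only if $\nu=0$ and $h_\gen=0$.
\end{lem}

\subsection{Coordinates}\label{ssec:Coordinates}

\subsubsection{} Write $V=F_0\oplus V_0\oplus F_0^*$. Here $F_0^*$ is spanned by the last $k$ basis vectors, and is identified with the dual of $F_0$ by $\mu(x)=(\mu,x)$. Given $A:F_0\to V_0$ and $C:F_0\to F_0^*$, write $C(x,y)=(Cx)(y)$. The graph of $A+C$ is isotropic if and only if
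\begin{equation}\label{eqn:Isotropy}
C(x,y)+\epsilon\,C(y,x)+(Ax,Ay)\ =\ 0 .
\end{equation}
In that case it equals $uF_0$, where $u\in G$ is defined on the three summands by
$$u(x)=x+Ax+Cx,\qquad u(v)=v-(v,A\,\cdot\,),\qquad u(\mu)=\mu .$$

\subsubsection{} We now let $A$ and $C$ depend on a coordinate $z$ on $\Pb^1$. The parameters common to all cases are:
\begin{itemize}
\item a linear map $A_0:F_0\to V_0$ and a form $C_0$ with $C_0(x,y)=-\epsilon C_0(y,x)$;
\item distinct numbers $a_1,\dots,a_d$ and nonzero numbers $c_1,\dots,c_d$.
\end{itemize}

In case (S) we have $V_0=0$. Choose $\lambda_j,\lambda'_j\in F_0^*$ whose values on $(e_1,e_2)$ are $(1,0)$ and $(0,1)$ respectively, and set
$$C(z)\ =\ C_0+\sum_j\frac{c_j\,\lambda_j\wedge\lambda'_j}{z-a_j}.$$

In cases (C) and (O), choose $\lambda_j\in F_0^*$ with $\lambda_j(e_1)=1$, and isotropic vectors $v_j\in V_0$ as follows. In case (C), $v_j$ is arbitrary. In case (O), fix a hyperbolic pair of basis vectors $e,e'\in V_0$, scaled so that $(e,e')=1$, and put
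$$v_j\ =\ c_j\bigl(e+v_j'-\tfrac12(v_j',v_j')e'\bigr)$$
with $v_j'\in V_0$ an arbitrary vector orthogonal to $e$ and $e'$. Set
\begin{align*}
A(z)x\ &=\ A_0x+\sum_j\frac{\lambda_j(x)\,v_j}{z-a_j},\\
C(z)(x,y)\ &=\ C_0(x,y)-\tfrac12(A_0x,A_0y)+\sum_j\frac{\lambda_j(x)\,\mu_j(y)}{z-a_j}.
\end{align*}
Here $A_j$ denotes the constant term of the Laurent expansion of $A(z)$ at $a_j$, and
$$\mu_j(y)\ =\ -(v_j,A_jy)+\tfrac12(1-\epsilon)\,c_j\lambda_j(y).$$

\begin{lem}\label{lem:Chart}
These formulas define an \'etale map from the space of parameters to $\Ml$.
\end{lem}
\begin{proof}
We first check \eqref{eqn:Isotropy}, which is clear in case (S). In the other cases its left side vanishes at infinity, and it has no double poles because $(v_j,v_j)=0$. The residue of $(Ax,Ay)$ at $a_j$ is
$$\lambda_j(x)(v_j,A_jy)+\lambda_j(y)(A_jx,v_j),$$
and this cancels $\lambda_j(x)\mu_j(y)+\epsilon\lambda_j(y)\mu_j(x)$. So the left side is zero, and we get a curve $f(z)=u(z)F_0$.

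The matrix $A+C$ is regular at infinity, and at each $a_j$ it has a simple pole with residue of rank exactly $\rho$. The Pl\"ucker coordinates of $f$ are its minors of all sizes, including the empty minor $1$. Their largest pole order at $a_j$ is $\rho$. Multiplied by $\prod_j(z-a_j)^\rho$, they become forms of degree $\rho d$ with no common zero. Hence we have a morphism to $\Ml$.

The pair $(A_0,C_0)$ has $\dim X$ entries. The number of parameters belonging to each pole is
$$2+(k-1)+(N-2k),\qquad 2+(k-1)+(N-2k-2),\qquad 2+2(k-2)$$
in cases (C), (O), (S), which is $\iota$ each time. Finally, $f$ determines the poles, residues and value at infinity of $A+C$, and these determine the parameters up to reordering the poles. A locally injective holomorphic map between manifolds of equal dimension is a local isomorphism.
\end{proof}

\subsubsection{}\label{sssec:Matrix} Parametrise $Bw_iB/B$ by $b_iw_iB$, where $b_i$ is a product of $\ell(w_i)$ root subgroup elements, each with its own coordinate. For $p\in\Conf_s$ avoiding the $a_j$, put
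$$g_i\ =\ u(p_i)\,b_i\,w_i .$$
All the parameters together form an open set $\Al\subseteq\Ab^M$, where $M=\dim Z$. It is defined by asking that the $p_i$ and $a_j$ be distinct and the $c_j$ be nonzero. By \eqref{eqn:POrbit} and Lemma \ref{lem:Chart}, the map $\Al\to Z$ is \'etale. We use the same letter for a point of $\Al$ and its image.

The coordinate vector fields identify $H^0(f^*TX)=T_f\Ml$ with $\Cb^{\dim\Ml}$. The vector $g_i^{-1}\eta(p_i)$ lies in $T_{F_{I_i}}X$, in which the tangent space of $\Omega_i$ is a sum of root spaces. Taking the remaining coordinates, for every $i$, gives a matrix $L(\zeta)$ of regular functions on $\Al$, defined over $\Qb$, with
$$K_\zeta\ =\ \ker L(\zeta).$$

\section{The isotropic flag of a tangent vector}\label{sec:Flag}

\noindent In this section we lift each tangent vector of $X$ to the dense orbit of a smooth $G$-variety. This is linear algebra.

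\subsection{Definition}

\subsubsection{} The tangent space at $F\in X$ is
$$T_FX\ =\ \{\phi:F\to V/F\ :\ (\phi x,y)+(x,\phi y)=0\text{ for }x,y\in F\}.$$
A tangent vector $\phi$ defines the form $\kappa(x,y)=(\phi x,y)$ on $F$, which satisfies $\kappa(x,y)=-\epsilon\kappa(y,x)$. Its radical is
$$E_3\ =\ \phi^{-1}(F^\perp/F).$$
On $E_3$ there is a second form $\kappa'(x,y)=(\phi x,\phi y)$. Let $E_2$ be its radical, let $E_1=\ker\phi$, and define $E_4$ by $E_4/F=\phi(E_2)$. We obtain a flag of isotropic subspaces
$$E(\phi)\ =\ (E_1\subseteq E_2\subseteq E_3\subseteq F\subseteq E_4).$$
Their dimensions are determined by the ranks of $\phi$, $\kappa$ and $\kappa'$. On the locus where these three ranks are fixed, $\phi\mapsto E(\phi)$ is a morphism.

\subsubsection{} For any isotropic flag $E$ of this shape, put
$$\mk_E\ =\ \{\psi\in T_FX\ :\ \psi E_1=0,\quad\psi E_2\subseteq E_4/F,\quad\psi E_3\subseteq E_4^\perp/F\}.$$
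By construction $\phi\in\mk_{E(\phi)}$. Let $\Fl$ be the $G$-orbit of $E(\phi)$, a projective variety, and let
$$Y\ =\ \{(E,\psi)\ :\ E\in\Fl,\ \psi\in\mk_E\}.$$
This is a homogeneous vector bundle over $\Fl$. It is smooth, and closed in $\Fl\times_XTX$.

\subsubsection{Example} Let $X$ be the four-dimensional quadric. Two planes from opposite families have intersection number zero, although their codimensions are complementary. If they meet at a point $F$, then they share a line through $F$. For $\phi$ a nonzero vector tangent to this line, both $\kappa$ and $\kappa'$ vanish, and the line is $\Pb(E_4)$. So the flag $E(\phi)$ recovers the reason for the vanishing.

\subsection{The dense orbit}

\begin{prop}\label{prop:DenseOrbit}
For every $\phi\in TX$, the infinitesimal action $\gk\to T_{(E(\phi),\phi)}Y$ is surjective.
\end{prop}
\begin{proof}
Write $E=E(\phi)$, and let $\rk\subseteq\gk$ be its stabiliser. Since $G$ is transitive on $\Fl$, it suffices to prove that $\rk\cdot\phi=\mk_E$.

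We may assume $F=F_0$. Write $\phi=(\phi_0,\phi_1)$ with $\phi_0:F\to V_0$ and $\phi_1:F\to F^*$, so that $\phi_1$ is the form $\kappa$. Put $U=E_4/F\subseteq V_0$. We use three kinds of elements of $\rk$:
\begin{itemize}
\item an endomorphism $\alpha$ of $F$ preserving $E_1,E_2,E_3$, extended by zero on $V_0$ and by $-\alpha^T$ on $F^*$;
\item an infinitesimal isometry $\beta$ of $V_0$ preserving $U$;
\item an element of the nilradical of $\mathfrak p$ with prescribed component $\gamma:F^*\to V_0$.
\end{itemize}
They act by
$$\alpha\cdot\phi=(-\phi_0\alpha,\ -\alpha^T\phi_1-\phi_1\alpha),\qquad\beta\cdot\phi=(\beta\phi_0,0),\qquad\gamma\cdot\phi=(\gamma\phi_1,0).$$
If $\im\alpha\subseteq E_3$, then the second component of $\alpha\cdot\phi$ is zero. Given $\psi=(\psi_0,\psi_1)\in\mk_E$, we reduce it to zero by subtracting elements of $\rk\cdot\phi\subseteq\mk_E$.

\textit{Step 1.} The form $\psi_1$ descends to $F/E_3$, where $\kappa$ is nondegenerate. Choose $\alpha$ vanishing on $E_3$ with $\kappa(\alpha x,y)=-\frac12\psi_1(x,y)$. The two forms have the same symmetry, so also $\kappa(x,\alpha y)=-\frac12\psi_1(x,y)$. After subtracting $\alpha\cdot\phi$ we have $\psi_1=0$. The remaining steps preserve this.

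\textit{Step 2.} The maps $\phi_0$ and $\psi_0$ induce maps $\bar\phi,\bar\psi:E_3/E_2\to U^\perp/U$. By the definition of $E_2$, the map $\bar\phi$ is injective and its image $W$ is nondegenerate. Any linear map $W\to W^\perp$ extends to an infinitesimal isometry of $U^\perp/U=W\oplus W^\perp$. Hence
$$\bar\psi\ =\ -\bar\phi\bar\alpha+\bar\beta\bar\phi$$
for an endomorphism $\bar\alpha$ of $E_3/E_2$ and an infinitesimal isometry $\bar\beta$. Lift $\bar\alpha$ to a map $\alpha:F\to E_3$ vanishing on $E_2$, and lift $\bar\beta$ to $\beta$. After subtracting $(\alpha+\beta)\cdot\phi$ we have $\psi_0(E_3)\subseteq U$.

\textit{Step 3.} We have $U=\phi_0(E_2)$ and $\psi_0(E_1)=0$. So there is $\alpha:F\to E_2$, vanishing on $E_1$, with $\psi_0=-\phi_0\alpha$ on $E_3$. After subtracting $\alpha\cdot\phi$ we have $\psi_0(E_3)=0$.

\textit{Step 4.} Since $\ker\phi_1=E_3$, we can now write $\psi_0=\gamma\phi_1$.
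\end{proof}

\section{Recognising the generic rank}\label{sec:Stationary}

\noindent In this section we define the type of a kernel vector. We then show that if the type is constant along enough arcs, the kernel has its generic dimension.

\subsection{Types}

\subsubsection{} Let
$$\Gamma\ =\ \{(\zeta,\eta)\in\Al\times\Cb^{\dim\Ml}\ :\ L(\zeta)\eta=0\}.$$
For $(\zeta,\eta)\in\Gamma$, view $\eta$ as a curve $\Pb^1\to TX$. Let $r_1,r_2,r_3$ be the ranks of $\phi,\kappa,\kappa'$ for $\phi=\eta(z)$ and $z$ general. The rational map $z\mapsto E(\eta(z))$ extends to a morphism
$$E\ :\ \Pb^1\ \to\ \Fl .$$
Let $\delta$ be its degree in the Segre--Pl\"ucker embedding, that is, the sum of the Pl\"ucker degrees of the five members of the flag. Let $O_i\subseteq\Fl$ be the $B$-orbit of $g_i^{-1}E(p_i)$, and put $\omega=\sum_i\dim O_i$. The \textbf{type} of $(\zeta,\eta)$ is
$$\tau(\zeta,\eta)\ =\ (r_1,r_2,r_3,\delta,\omega).$$
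We order types lexicographically.

\subsection{Deforming the lift}

\subsubsection{} Fix $(\zeta,\eta)\in\Gamma$. As $Y$ is closed in $\Fl\times_XTX$, the pair $(E,\eta)$ is a morphism $\tilde f:\Pb^1\to Y$. The orbit $O_i$ lies over $\Omega_i$. Define
$$Y_i\ =\ \{(E',\psi)\in Y\ :\ E'\in O_i,\ \psi\text{ is tangent to }\Omega_i\}.$$
It is $B$-stable and its fibres over the single orbit $O_i$ are linear spaces. So it is a vector bundle over $O_i$, and in particular smooth. Therefore
$$\widetilde Y_i\ =\ \{(y,gB)\in Y\times G/B\ :\ y\in gY_i\}$$
is smooth, locally closed and $G$-stable. Let $\Yl$ be the preimage of $\prod_i\widetilde Y_i$ under the evaluation map
$$\mathrm{ev}\ :\ \Conf_s\times\Mor(\Pb^1,Y)\times(G/B)^s\ \to\ (Y\times G/B)^s .$$
It contains the point $\tilde\zeta=(p,\tilde f,g_iB)$.

Composing with $Y\to TX$ sends a point of $\Yl$ near $\tilde\zeta$ to a point of $Z$ together with a vector in the kernel of $d\Phi$ there. Since $\Al\to Z$ is \'etale, we get a map of analytic germs
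$$\pi\ :\ (\Yl,\tilde\zeta)\ \to\ (\Gamma,(\zeta,\eta)).$$

\begin{prop}\label{prop:Smooth}
The space $\Yl$ is smooth at $\tilde\zeta$.
\end{prop}
\begin{proof}
Put $y_i=\tilde f(p_i)$ and $Q_i=T_{y_i}Y/(\gk\cdot y_i)$. Consider the exact sequence of sheaves on $\Pb^1$
$$0\ \to\ \mathcal K\ \to\ \tilde f^*TY\ \to\ \bigoplus_iQ_i\ \to\ 0,$$
with $Q_i$ supported at $p_i$. The action map $\gk\otimes\mathcal O\to\tilde f^*TY$ lands in $\mathcal K$, and by Proposition \ref{prop:DenseOrbit} it is generically surjective. Its image is a quotient of a trivial bundle, and the quotient of $\mathcal K$ by this image is torsion. Hence $H^1(\mathcal K)=0$.

It follows that $H^1(\tilde f^*TY)=0$. Thus $\Mor(\Pb^1,Y)$ is smooth at $\tilde f$, with tangent space $H^0(\tilde f^*TY)$ \cite[II.1.7]{Ko}. It also follows that this tangent space surjects onto $\bigoplus_iQ_i$.

It remains to see that $\mathrm{ev}$ is transverse to $\prod_i\widetilde Y_i$. Let $T$ be the sum of the image of $d\,\mathrm{ev}$ and the tangent space of $\prod_i\widetilde Y_i$. Then $T$ contains the tangent space of each factor $G/B$. As each $\widetilde Y_i$ is $G$-stable, $T$ also contains each $\gk\cdot y_i$. Modulo these subspaces, the ambient tangent space is $\bigoplus_iQ_i$, onto which $T$ surjects.
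\end{proof}

\subsubsection{} An \textbf{arc} through $(\zeta,\eta)$ is a morphism $t\mapsto(\zeta(t),\eta(t))$ to $\Gamma$, defined on a Zariski open neighbourhood $D$ of a point $t_0\in\Ab^1$, whose value at $t_0$ is $(\zeta,\eta)$.

\begin{lem}\label{lem:Arc}
Along an arc, the type takes a single value $\tau_\gen$ outside a finite set, and $\tau(\zeta,\eta)\le\tau_\gen$. If equality holds, then near $t_0$ the arc lifts along $\pi$ to a curve in $\Yl$ through $\tilde\zeta$.
\end{lem}
\begin{proof}
The arc gives a morphism $\Pb^1\times D\to TX$. Let $\Sigma\subseteq\Pb^1\times D$ be the dense open set where the three ranks take their generic values. The construction of section \ref{sec:Flag} gives a morphism $\mathcal E$ from $\Sigma$ to a flag variety. Write its Segre--Pl\"ucker coordinates as forms of some degree $\delta_\gen$ on $\Pb^1$, with coefficients in $\Cb[t]$ and with no common factor. Their base locus is finite.

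For all but finitely many $t$, the fibre $\Pb^1\times\{t\}$ meets $\Sigma$ and avoids the base locus. For such $t$, the flag of $\eta(t)$ is $\mathcal E(\cdot,t)$ and has degree $\delta_\gen$. The points $g_i(t)^{-1}\mathcal E(p_i(t),t)$ trace out a curve, of which all but finitely many points lie in one $B$-orbit $O_{i,\gen}$. This proves the first claim.

Now specialise to $t_0$. The ranks $r_1,r_2$ can only drop. If they do not, then $E_3$ is a vector bundle near the general point of $\Pb^1\times\{t_0\}$, so $r_3$ can only drop.

Suppose that none of the ranks drops. Then $\Sigma$ meets $\Pb^1\times\{t_0\}$, so $\mathcal E$ has target $\Fl$ and restricts generically to $E$. Hence $\delta$ is $\delta_\gen$ minus the degree of the greatest common divisor of the coordinate forms at $t_0$. Thus $\delta\le\delta_\gen$, and equality means that $\mathcal E$ is a morphism near $\Pb^1\times\{t_0\}$.

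In that case $O_i$ lies in the closure of $O_{i,\gen}$. So $\omega$ can only drop, and if it does not, then $O_i=O_{i,\gen}$ for all $i$. The curves $(\mathcal E(\cdot,t),\eta(t))$ then give the required lift.
\end{proof}

\subsection{Stationary points}

\begin{theorem}\label{thm:Stationary}
Let $(\zeta,\eta)\in\Gamma$ and $h=\dim K_\zeta$. Suppose that there are $M+h$ arcs through $(\zeta,\eta)$ with linearly independent tangent vectors, each having generic type $\tau(\zeta,\eta)$. Then $h=h_\gen$.
\end{theorem}
\begin{proof}
Let $T$ be the span of the tangent vectors. Differentiating $L\eta=0$ shows that the kernel of the projection $T\to T_\zeta\Al$ lies in $K_\zeta$. As $\dim T=M+h$, this projection is surjective and its kernel has dimension $h$.

By Lemma \ref{lem:Arc}, the image of $d\pi$ at $\tilde\zeta$ contains $T$. By Proposition \ref{prop:Smooth}, $\Yl$ is a manifold near $\tilde\zeta$. So $\Yl\to\Al$ is a submersion at $\tilde\zeta$, and $d\pi$ has rank at least $h$ on the tangent space of the fibre. Both properties persist near $\tilde\zeta$.

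The map $\pi$ sends the fibre over $\zeta'\in\Al$ into the linear space $K_{\zeta'}$. Hence $\dim K_{\zeta'}\ge h$ for all $\zeta'$ in an analytic neighbourhood of $\zeta$. Since $Z$ is irreducible, $h_\gen\ge h$. The reverse inequality holds by definition.
\end{proof}

\section{The algorithm}\label{sec:Algorithm}

\noindent In this section we reach a point as in Theorem \ref{thm:Stationary} by a search on a grid of integers. Put $n=N+s+d$. All implied constants are absolute.

\subsection{States and moves}

\subsubsection{} Let $S=\{1,\dots,n^c\}$, where $c$ is a sufficiently large absolute constant. A \textbf{state} consists of:
\begin{itemize}
\item a point $\zeta\in\Al$ with coordinates in $S$;
\item a nonsingular square submatrix $J$ of $L(\zeta)$, of size $\rank L(\zeta)$;
\item a vector $y$ with entries in $S$, indexed by the columns outside $J$.
\end{itemize}
It determines the unique vector $\eta$ which is annihilated by the rows of $L(\zeta)$ through $J$ and whose entries outside $J$ are $y$. These rows span the row space, so $\eta\in K_\zeta$. The \textbf{weight} of the state is
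$$\bigl(\rank L(\zeta),\ \tau(\zeta,\eta)\bigr),$$
a sequence of six integers, ordered lexicographically.

\subsubsection{} A \textbf{move} replaces one coordinate of $(\zeta,y)$ by another element of $S$, keeping $\zeta$ in $\Al$. It is allowed in two situations.
\begin{enumerate}
\item The rank of $L$ increases. We then choose a new $J$ and set $y=(1,\dots,1)$.
\item The rank of $L$ is unchanged, $J$ stays nonsingular, and the type increases.
\end{enumerate}
The algorithm starts with $p_i=i$, $a_j=s+j$ and all other coordinates equal to $1$. It makes moves for as long as one is allowed, and then returns $\zeta$.

\subsection{Estimates}

\subsubsection{}\label{sssec:Degrees} Fix a state. Replace one of its coordinates by a variable $t$, and let $t_0$ be the original value. We call this a \textit{coordinate line}.

Call a matrix over $\Qb(z,t)$ \textit{moderate} if it has size $n^{O(1)}$ and, when written over a common denominator, all its polynomials have degree $n^{O(1)}$. Products of boundedly many moderate matrices are moderate. By Cramer's rule, so are inverses of moderate matrices and suitable bases of their kernels.

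By the formulas of section \ref{ssec:Coordinates}, the matrices $u^{\pm1}$, $g_i^{\pm1}$, the first derivatives of $u$ in the parameters, and $L$ are moderate on a coordinate line.

Suppose that the generic rank of $L$ on the line is its rank at $t_0$. Then the same $J$ defines a moderate kernel vector $\eta(t)$, regular at $t_0$, so the line is an arc in $\Gamma$. In the frame $u(z)$, the tangent vector $\phi$ is given by the moderate matrix
$$u^{-1}\partial_\eta u\ :\ F_0\ \to\ V/F_0 .$$
Its flag is obtained by boundedly many kernels and products, so each member has a moderate basis.

These degree bounds do not depend on the values of the other coordinates, and so they do not depend on $c$. The same bounds apply at a single state, where there is no variable $t$. In particular, all six entries of the weight of a state are at most $n^{O(1)}$.

\begin{lem}\label{lem:Exceptional}
On a coordinate line, all but $n^{O(1)}$ values of $t$ give a point of $\Al$ where $L$ has its generic rank on the line. If that rank equals the rank at $t_0$, then for all but $n^{O(1)}$ values of $t$ the submatrix $J$ is nonsingular and the type is $\tau_\gen$. These bounds do not depend on $c$.
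\end{lem}
\begin{proof}
We discard the values which leave $\Al$, and the zeros of one nonzero minor of $L$ of the largest possible size. This proves the first claim. For the second, discard also the zeros of $\det J$.

Computing the flag over $\Qb(z,t)$ uses boundedly many nonzero denominators and minors, each of degree $n^{O(1)}$. Discard the values of $t$ at which one of them vanishes identically in $z$. For the remaining values the three ranks are generic.

The rational map $\mathcal E$ of Lemma \ref{lem:Arc}, viewed on $\Pb^1\times\Pb^1$, is given by coprime forms of bidegree $(\delta_\gen,\delta')$. Both degrees are at most $n^{O(1)}$ by \ref{sssec:Degrees}. Intersecting two general linear combinations of these forms shows that there are at most $2\delta_\gen\delta'$ base points. Discard their $t$-coordinates. For the remaining values $\delta=\delta_\gen$.

Finally, $t\mapsto g_i(t)^{-1}\mathcal E(p_i(t),t)$ is a curve of degree $n^{O(1)}$ in the closure of $O_{i,\gen}$. The boundary of this Schubert cell is cut out in its closure by one Segre--Pl\"ucker coordinate. Discard the zeros of that coordinate on the curve, for each $i$.
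\end{proof}

We choose $c$ so that $|S|$ exceeds the bounds in Lemma \ref{lem:Exceptional}.

\begin{lem}\label{lem:Compute}
The weight of a state can be computed in time $n^{O(1)}$.
\end{lem}
\begin{proof}
The coordinates of a state have $O(\log n)$ bits. We compute $L(\zeta)$, $\eta$, the three ranks, and bases over $\Qb(z)$ for the members of the flag. This is linear algebra over $\Qb$ and $\Qb(z)$, nested to bounded depth, on matrices of polynomial size, degree and bit length.

Each member of the flag is the generic fibre of a subbundle $\mathcal F\subseteq V\otimes\mathcal O_{\Pb^1}$, say of rank $r$ and degree $-b$. Choose $m\ge b$ with $m\le n^{O(1)}$; the sum of the degrees of the vectors in a polynomial basis will do. Then $H^0(\mathcal F(m))$ is the space of polynomial vectors of degree at most $m$ in the given subspace, so it is found by solving a linear system over $\Qb$.

All line bundle summands of $\mathcal F$ have degree between $-b$ and $0$. Hence $\mathcal F(m)$ is globally generated, and
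$$\dim H^0(\mathcal F(m))\ =\ r(m+1)-b .$$
This gives $b$, and so $\delta$. Evaluating the sections at $p_i$ gives the flag $E(p_i)$. The dimension of $O_i$ is the codimension, in the Lie algebra of $B$, of the stabiliser of $g_i^{-1}E(p_i)$. This is one more linear system.
\end{proof}

\subsection{Proofs of the main results}

\begin{theorem}\label{thm:Algorithm}
The algorithm stops in time $n^{O(1)}$ and returns a point $\zeta$ with $\dim K_\zeta=h_\gen$.
\end{theorem}
\begin{proof}
Each move increases the weight, which takes only $n^{O(1)}$ values. From each state there are $n^{O(1)}$ candidate moves, and each is tested in polynomial time by Lemma \ref{lem:Compute}. All coordinates stay in $S$, so bit lengths do not accumulate.

Consider the final state and any coordinate line through it. If the generic rank of $L$ on this line exceeded $\rank L(\zeta)$, then Lemma \ref{lem:Exceptional} would supply a move of the first kind. So the ranks agree, and the line is an arc in $\Gamma$. Its generic type is at least $\tau(\zeta,\eta)$ by Lemma \ref{lem:Arc}. If it were larger, Lemma \ref{lem:Exceptional} would supply a move of the second kind. So it equals $\tau(\zeta,\eta)$.

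There are $M+\dim K_\zeta$ coordinate lines. Their tangent vectors are linearly independent, since they project to the standard basis in the coordinates $(\zeta,y)$. Now apply Theorem \ref{thm:Stationary}.
\end{proof}

Together with \eqref{eqn:Image}, this proves Theorem \ref{thmX:Dimension}.

\begin{cor}\label{cor:Vanishing}
The vanishing of $\langle\sigma_{I_1},\dots,\sigma_{I_s}\rangle_d$ can be decided in time polynomial in $N$ and $s$. If it is nonzero, a rational point of $Z$ at which $\Phi$ is \'etale can be found in the same time.
\end{cor}
\begin{proof}
If $\nu\ne0$ the invariant is zero. Otherwise $d\le s\dim X$, and we apply Lemma \ref{lem:Criterion} and Theorem \ref{thm:Algorithm}. When $h_\gen=0$, the differential $d\Phi$ is invertible at the returned point.
\end{proof}

\begin{cor}\label{cor:Degrees}
For $s\ge2$, the set of $d$ such that $q^d$ occurs in $\sigma_{I_1}\star\cdots\star\sigma_{I_s}$ can be computed in time polynomial in $N$ and $s$.
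\end{cor}
\begin{proof}
Only degrees $d\le s\dim X$ can occur. Fix such a $d$. Let $h^+_\gen$ be the number $h_\gen$ for the problem with one more marked point, carrying the class of a point. We claim that $q^d$ occurs if and only if
$$h_\gen=\nu\qquad\text{and}\qquad h^+_\gen=0 .$$
Both conditions are tested by Theorem \ref{thm:Algorithm}.

Let $R$ be the fibre of $\Phi$ over a general point of its target. It is nonempty exactly when $h_\gen=\nu$, and then it has pure dimension $\nu$. Let $R'\subseteq X$ be its image under evaluation at a further general point $p_{s+1}$.

By \ref{sssec:Enumerative}, $q^d$ occurs exactly when $R'$ meets a general translate of some Schubert cell of codimension $\nu$. Every subvariety of $X$ has a nonzero homology class, so by Kleiman's theorem this happens exactly when $R$ is nonempty and $\dim R'=\nu$. By generic smoothness, the last condition says that for general $(\zeta,p_{s+1})$ no nonzero element of $K_\zeta$ vanishes at $p_{s+1}$. This is the condition $h^+_\gen=0$.
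\end{proof}

\begin{thebibliography}{BHMM}

\bibitem[ARY]{ARY} A.~Adve, C.~Robichaux and A.~Yong, \textit{Vanishing of Littlewood--Richardson polynomials is in P}, Comput. Complexity 28 (2019).

\bibitem[Be1]{Be1} P.~Belkale, \textit{Geometric proofs of Horn and saturation conjectures}, J. Algebraic Geom. 15 (2006).

\bibitem[Be2]{Be2} P.~Belkale, \textit{Quantum generalization of the Horn conjecture}, J. Amer. Math. Soc. 21 (2008).

\bibitem[BK]{BK} P.~Belkale and S.~Kumar, \textit{The multiplicative eigenvalue problem and deformed quantum cohomology}, Adv. Math. 288 (2016).

\bibitem[BHMM]{BHMM} C.~Boyer, J.~Hurtubise, B.~Mann and R.~Milgram, \textit{The topology of the space of rational maps into generalized flag manifolds}, Acta Math. 173 (1994).

\bibitem[BKT]{BKT} A.~Buch, A.~Kresch and H.~Tamvakis, \textit{Quantum Pieri rules for isotropic Grassmannians}, Invent. Math. 178 (2009).

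\bibitem[CB]{CB} W.~Crawley-Boevey, \textit{On homomorphisms from a fixed representation to a general representation of a quiver}, Trans. Amer. Math. Soc. 348 (1996).

\bibitem[DM]{DM} J.~De Loera and T.~McAllister, \textit{On the computation of Clebsch--Gordan coefficients and the dilation effect}, Experiment. Math. 15 (2006).

\bibitem[FP]{FP} W.~Fulton and R.~Pandharipande, \textit{Notes on stable maps and quantum cohomology}, in Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. 62, Part 2 (1997).

\bibitem[Ge]{Ge} J.~Geelen, \textit{Maximum rank matrix completion}, Linear Algebra Appl. 288 (1999).

\bibitem[HR]{HR} L.~Hille and G.~R\"ohrle, \textit{A classification of parabolic subgroups of classical groups with a finite number of orbits on the unipotent radical}, Transform. Groups 4 (1999).

\bibitem[HY]{HY} R.~Hodges and H.~Yin, \textit{The weight of three flags}, arXiv:2612.45309.

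\bibitem[KP]{KP} B.~Kim and R.~Pandharipande, \textit{The connectedness of the moduli space of maps to homogeneous spaces}, in Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific (2001).

\bibitem[Kl]{Kl} S.~Kleiman, \textit{The transversality of a general translate}, Compositio Math. 28 (1974).

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \textit{The honeycomb model of $\mathrm{GL}_n(\Cb)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. 12 (1999).

\bibitem[Ko]{Ko} J.~Koll\'ar, \textit{Rational curves on algebraic varieties}, Springer (1996).

\bibitem[MNS]{MNS} K.~Mulmuley, H.~Narayanan and M.~Sohoni, \textit{Geometric complexity theory III: on deciding nonvanishing of a Littlewood--Richardson coefficient}, J. Algebraic Combin. 36 (2012).

\bibitem[PR]{PR} I.~Pak and C.~Robichaux, \textit{Vanishing of Schubert coefficients in probabilistic polynomial time}, preprint (2025).

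\bibitem[Pu]{Pu} K.~Purbhoo, \textit{Vanishing and nonvanishing criteria in Schubert calculus}, Int. Math. Res. Not. (2006).

\bibitem[PS]{PS} K.~Purbhoo and F.~Sottile, \textit{The recursive nature of cominuscule Schubert calculus}, Adv. Math. 217 (2008).

\bibitem[Sc]{Sc} A.~Schofield, \textit{General representations of quivers}, Proc. London Math. Soc. 65 (1992).

\bibitem[TW]{TW} C.~Teleman and C.~Woodward, \textit{Parabolic bundles, products of conjugacy classes, and Gromov--Witten invariants}, Ann. Inst. Fourier 53 (2003).

\bibitem[Th]{Th} J.~F.~Thomsen, \textit{Irreducibility of $\overline M_{0,n}(G/P,\beta)$}, Internat. J. Math. 9 (1998).

\end{thebibliography}

\end{document}
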